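\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\DeclareMathOperator{\ex}{ex}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\Lk}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\title{Short Proofs of Graph and Hypergraph Counterexamples to
Mubayi's Supersaturation Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $h_F(n,q)$ for the least number of copies of a $k$-graph $F$ forced by
$\ex(n,F)+q$ edges on $n$ vertices, and $c(n,F)$ for the least number that
one new edge creates in an extremal $F$-free $k$-graph.
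Zhang, Liu, Tang and Hong found stable $k$-graphs for which
$h_F(n,q)/(qc(n,F))$ tends to zero even when $q$ is much larger than $n^{k-1}$.
We give short proofs of their graph theorem and of their two hypergraph theorems.
For graphs we use a new example: $r\ge3$ cliques sharing one vertex, together
with one more disjoint clique. Its ratio tends to zero for
$1\le q=o(n^{2-1/r})$.
For $k\ge3$ we keep their examples and obtain the exact Tur\'an theorem from a
single edge count, under a weaker condition on the parameters.
In both settings, the supersaturation bound follows by adding random edges to
a complete multipartite $k$-graph.

\medskip\noindent\emph{Keywords:} supersaturation; Tur\'an number;
intersecting cliques; expansion; stability.
\end{abstract}

\section{Introduction}
We consider simple $k$-uniform hypergraphs, or $k$-graphs, with $k\ge2$.
An $n$-vertex $k$-graph is \emph{extremal} for $F$ if it has no copy of $F$
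and, subject to this, has as many edges as possible. That number of edges is
$\ex(n,F)$. The model result is due to Tur\'an~\cite{Turan}: only $T_d(n)$,
the complete $d$-partite graph with parts as equal as possible, is extremal
for $K_{d+1}$.

With more than $\ex(n,F)$ edges, copies of $F$ are unavoidable, and one may
ask for their number. For $1\le q\le\binom nk-\ex(n,F)$, denote by $h_F(n,q)$
the least number of copies in a $k$-graph with $n$ vertices and $\ex(n,F)+q$
edges. Denote by $c(n,F)$ the least number of copies in an extremal $k$-graph
with one edge added. We count labelled copies of $F$; the ratios below are the
same for unlabelled ones.

The subject began with the work of Rademacher and Erd\H os~\cite{Erdos62} on
triangles, which Lov\'asz and Simonovits~\cite{LS} extended to cliques.
Mubayi~\cite{Mubayi1} obtained $h_F(n,q)\ge qc(n,F)$ for color-critical graphs
and $q\le\delta_Fn$. He expected the same inequality whenever the extremal
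configuration is rigid. Call $F$ \emph{stable} if, for large $n$, it has only
one extremal $k$-graph up to isomorphism, and any $F$-free $k$-graph with
$\ex(n,F)-o(n^k)$ edges can be turned into it by changing $o(n^k)$ edges.

\begin{conj}[Mubayi~\cite{Mubayi2}]
If a $k$-graph $F$ is stable and not $k$-partite, then $h_F(n,q)\ge qc(n,F)$
for $q\ge1$ and large $n$.
\end{conj}

The first counterexamples were graphs found by Ma and Yuan~\cite{MY}.
Chen and Yuan~\cite{CY} showed that $h_F(n,1)<c(n,F)$ can occur for graphs
that are not stable. Li, Liu, Liu and Wang~\cite{LLLW} disproved the conjecture
in every uniformity, by any prescribed constant factor, for $q\le\delta_Fn$.
Zhang, Liu, Tang and Hong~\cite{ZLTH} then made the ratio
$h_F(n,q)/(qc(n,F))$ tend to zero on a range of $q$ that goes past $n^{k-1}$.
Their main results are Theorems 1.2, 1.4 and 1.5 of~\cite{ZLTH}.
We reprove all three, without assuming any result of that paper.

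\medskip\noindent\textbf{Graph counterexamples.}
Take $r$ copies of $K_{d+1}$ that share one vertex and are otherwise disjoint.
Let $F_{d,r}$ be the disjoint union of this graph and one further $K_{d+1}$.

\begin{theorem}\label{thm:graph}
Let $d\ge2$, $r\ge1$ and $F=F_{d,r}$. Then $F$ is stable and $\chi(F)=d+1$.
For all large $n$ and all $q\ge1$,
\begin{equation}\label{eq:graph}
\frac{h_F(n,q)}{c(n,F)}=O_F\left(n^{2-r}+n^3\Bigl(\frac q{n^2}\Bigr)^{r+1}\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:graph}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item For every integer $a\ge1$, the stable graph $F=F_{d,a+7}$ satisfies,
for all large $n$ and all $q\ge1$,
\[
\frac{h_F(n,q)}{c(n,F)}=O_F\Bigl(\frac{q^{a+4}}{n^{a+5}}\Bigr),\qquad
\frac{h_F(n,q)}{qc(n,F)}=O_F\Bigl(\frac{q^{a+3}}{n^{a+5}}\Bigr).
\]
\item If $r\ge3$ and $F=F_{d,r}$, then $h_F(n,q)=o(qc(n,F))$ for
$1\le q=o(n^{2-1/r})$.
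\end{enumerate}
\end{corollary}

Theorem 1.2 of~\cite{ZLTH} asserts that a stable $(d+1)$-chromatic graph with
the bounds in (i) exists when $a>3d/2-1$. The proof given there ends with an
extra term of order $1/n$ in the first bound; our example meets the bounds as
stated. Part (ii) enlarges their range $q=o(n^{4/3})$, already for the
ten-vertex graph $F_{2,3}$. Their graph is connected and ours is not, but the
theorem does not ask for connectivity. We do not need, and do not reprove,
their auxiliary Tur\'an theorem for that graph.

\medskip\noindent\textbf{Hypergraph counterexamples.}
The \emph{expansion} $G^{+k}$ of a graph $G$ arises by enlarging each edge with
$k-2$ new vertices of its own; in particular $G^{+2}=G$. It is \emph{linear},
meaning that no two edges share two vertices.
Write $\T(n)$ for the complete $k$-partite $k$-graph on $n$ vertices with parts
as equal as possible, and put $t(n)=e(\T(n))$. The $k$-graph $\J_a(n)$ consists
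of $\T(n-a)$, a set $S$ of $a$ further vertices, and all $k$-sets meeting $S$.
This $k$-graph is also extremal in the results of Gerbner~\cite{Gerbner} on
disjoint color-critical graphs, and for the examples of~\cite{LLLW}.

Fix $k\ge3$ and integers $a,b\ge1$, $h\ge0$ and $m_1,\dots,m_{k-1}\ge a+1$.
Following~\cite{ZLTH}, put
\begin{equation}\label{eq:G}
G=(M_a\sqcup K_{1,b}\sqcup I_h)\vee K_{m_1,\dots,m_{k-1}},
\end{equation}
where $M_a$ is a matching of size $a$ and $I_h$ is a set of $h$ isolated
vertices, and put
\[
\alpha=\frac{k^{k-1}}{(k-1)!}-1,\qquad
\beta=\frac k{k-1}\left(\frac{(k-1)^{k-1}}{(k-1)!}-1\right),\qquad
D=\frac{k^{k-1}}{2(k-2)!}.
\]
Then $0<\beta<\alpha$. Our only further hypothesis is
\begin{equation}\label{eq:cond}
a\alpha>\max\{(b-1)D,\ (a+b-1)\beta\}.
\end{equation}
The hypothesis in~\cite{ZLTH} includes $a>(b-1)(\beta+D)/(\alpha-\beta)$,
which says that $a\alpha$ exceeds the \emph{sum} of these two terms.
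So it implies~\eqref{eq:cond}. For $k=3$ it reads $a>3(b-1)$, whereas
\eqref{eq:cond} reads $a>9(b-1)/7$.

\begin{theorem}\label{thm:exact}
Let $F=G^{+k}$ with $G$ as in \eqref{eq:G}, and assume \eqref{eq:cond}.
Then $F$ is connected, linear and stable, and it is not $k$-partite.
For large $n$, the only extremal $k$-graph for $F$ is $\J_a(n)$, and
\[
\ex(n,F)=\binom nk-\binom{n-a}k+t(n-a),\qquad c(n,F)=\Theta_F(n^{v(F)-a-k}).
\]
\end{theorem}

\begin{theorem}\label{thm:ratio}
Suppose in addition that $b\ge k+1$, and put $\gamma=(b-1)/(a+b-1)$.
For all large $n$ and all $q\ge1$,
\[
\frac{h_F(n,q)}{qc(n,F)}
=O_F\left(\frac{n^{k-b}}q+\frac{q^{a+b-1}}{n^{(k-1)(a+b-1)+b-1}}\right).
\]
In particular, the ratio tends to zero for $1\le q=o(n^{k-1+\gamma})$.
\end{theorem}

\noindent\textbf{Notation and proof outline.}
The symbols $\sqcup$ and $\vee$ stand for disjoint union and join.
For a family $\C$ of edges and a vertex set $A$, the family $\C-A$ consists of
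the members avoiding $A$. We put $f=v(F)$ throughout. Asymptotic notation
refers to $n\to\infty$, and implicit constants do not depend on $q$.

Section~\ref{sec:graph} finds the extremal graph for $F_{d,r}$ by counting
cliques, with no use of stability. Section~\ref{sec:random} gives a random
construction and proves Theorem~\ref{thm:graph}. That construction replaces the
clique blocks and the forest-rank computation of~\cite{ZLTH}.
Section~\ref{sec:tools} contains standard facts about hypergraphs.
Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, and
Section~\ref{sec:hyper} deduces Theorem~\ref{thm:ratio}.
Section~\ref{sec:further} contains two remarks.

Several ideas in Section~\ref{sec:exact} come from~\cite{ZLTH}: the one-edge
count, the completion of a copy of $M_a\sqcup K_{1,b}$, the count of common
neighbors, the use of symmetry between the parts, and the division into two
cases. The simplification is to sort the vertices by their contribution to the
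edge count. One inequality then gives both the approximate and the exact
structure. This removes the need for Gerbner's structure
theorem~\cite[Theorem 2.5]{Gerbner}, the limits along subsequences, and the
local uniqueness lemma. Apart from Tur\'an's theorem, our proofs of the main
results quote only a classical clique count (Theorem~\ref{thm:MM}) and
$o(n^2)$-stability for graphs (\cite{Erdos67,Simonovits} and
Theorem~\ref{thm:MQ}).

\section{Extremal graphs}\label{sec:graph}

We need the following standard consequence of the Moon--Moser
inequality~\cite{MM}; see~\cite{LS} or~\cite[Problem 10.40]{Lovasz}.

\begin{theorem}\label{thm:MM}
Let $x\ge d$ be real. A graph with $n$ vertices and $(1-1/x)n^2/2$ edges has at
least $\frac{n^{d+1}}{(d+1)!}\prod_{j=1}^d(1-j/x)$ cliques of order $d+1$.
\end{theorem}

The next lemma is a known bound on sunflowers~\cite{DE,FF}. We include a proof.

\begin{lemma}\label{lem:sunflower}
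Fix $s\ge3$ and $m\ge1$. Suppose that no vertex $v$ of an $n$-vertex $s$-graph
lies in $m$ edges that are pairwise disjoint outside $v$.
Then the $s$-graph has $O(n^{s-2})$ edges.
\end{lemma}
\begin{proof}
For each $v$, a maximal family of such edges gives a set $C(v)\not\ni v$ of at
most $sm$ vertices that meets every edge through $v$.
Given an edge $e$, choose $\varphi(v)\in C(v)\cap e$ for every $v\in e$.
If $\varphi(\varphi(v))\ne v$ for some $v$, then $e$ contains three distinct
vertices $v,\varphi(v),\varphi(\varphi(v))$. Otherwise $\varphi$ is an
involution without fixed points, and since $s\ge3$, the edge contains four
distinct vertices $u,\varphi(u),v,\varphi(v)$. In either case, two vertices of
$e$ have at most $sm$ possibilities each once the others are given.
\end{proof}

\begin{theorem}\label{thm:graph-exact}
For large $n$, the only extremal graph for $F_{d,r}$ is $K_1\vee T_d(n-1)$.
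\end{theorem}
\begin{proof}
This graph has no two disjoint copies of $K_{d+1}$, so it is $F_{d,r}$-free.
It has $(1-1/d)n^2/2+n/d-O(1)$ edges. Let $H$ be an $F_{d,r}$-free graph on $n$
vertices with at least as many edges, and write $e(H)=(1-1/x)n^2/2$.
Then $1-d/x\ge1/n$, so Theorem~\ref{thm:MM} gives $\Omega(n^d)$ cliques of
order $d+1$. By Lemma~\ref{lem:sunflower} with $s=d+1$, some vertex $w$ lies in
$r+d+1$ of these cliques that are pairwise disjoint outside $w$.

A copy of $K_{d+1}$ in $H-w$ would miss at least $r$ of them and so would give
a copy of $F_{d,r}$. Hence $H-w$ is $K_{d+1}$-free. By Tur\'an's theorem,
$e(H)\le n-1+e(T_d(n-1))$, with equality only if $H\cong K_1\vee T_d(n-1)$.
\end{proof}

For $r=1$ this is a theorem of Moon~\cite{Moon} and
Simonovits~\cite{Simonovits}. The vertex $w$ can also be obtained from the
Tur\'an theorems for intersecting cliques~\cite{EFGG,CGPW}, so we claim little
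novelty for Theorem~\ref{thm:graph-exact} itself.

\section{Supersaturation in graphs}\label{sec:random}

We state the construction for all uniformities, since
Section~\ref{sec:hyper} uses it again.

\begin{lemma}\label{lem:random}
Let $2\le k\le d$ and $\lambda\ge1$, and let $F$ be the $k$-uniform expansion
of a graph with $\lambda$ edge-disjoint copies of $K_{d+1}$.
Split $n$ vertices into $d$ parts as equally as possible, and let $T$ consist
of the $k$-sets with at most one vertex in each part.
If $\ex(n,F)\le e(T)+O(n^{k-1})$, then
\[
h_F(n,q)=O\left(n^{f-\lambda}+n^f\Bigl(\frac q{n^k}\Bigr)^{\lambda}\right).
\]
\end{lemma}
\begin{proof}
Consider any injection $V(F)\to V(T)$. In each of the $\lambda$ cliques, two
vertices go to the same part. So $\lambda$ distinct edges of $F$ go to
non-edges of $T$. In particular, $T$ is $F$-free.

There are $M=\Omega(n^k)$ non-edges. Add a uniformly random set of
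$m=\ex(n,F)+q-e(T)$ of them. Each injection becomes a copy of $F$ with
probability at most $(m/M)^\lambda$. Thus $h_F(n,q)\le n^f(m/M)^\lambda$, and
$m/M=O(1/n+q/n^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Clearly $\chi(F)=d+1$. By the Erd\H os--Simonovits stability
theorem~\cite{Erdos67,Simonovits}, an $F$-free graph with
$e(T_d(n))-o(n^2)$ edges is within $o(n^2)$ edge changes of $T_d(n)$.
With Theorem~\ref{thm:graph-exact}, this shows that $F$ is stable.

An edge added to $K_1\vee T_d(n-1)$ lies inside one part. Map the shared
vertex of $F$ to the vertex of $K_1$, and map two vertices of the separate
clique to the ends of the new edge. Complete each clique with vertices from
distinct parts that it does not yet meet. Each of the remaining $f-3$ vertices
has $\Omega(n)$ choices, so $c(n,F)=\Omega(n^{f-3})$.
Lemma~\ref{lem:random} with $k=2$ and $\lambda=r+1$ now gives~\eqref{eq:graph}.
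\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Take $r=a+7$. Since $1\le q\le n^2$, both $n^{-a-5}$ and $n^3(q/n^2)^{a+8}$ are
at most $q^{a+4}/n^{a+5}$. This proves (i). For (ii), divide \eqref{eq:graph}
by $q$ to get $O(n^{2-r}/q+q^r/n^{2r-1})$.
\end{proof}

\section{Tools for hypergraphs}\label{sec:tools}

From now on $k\ge3$, the graph $G$ is given by \eqref{eq:G}, and $F=G^{+k}$.
Note that $\chi(G)=k+1$. We start with a variant of the classical bounds on
hypergraph matchings~\cite{Erdos65,BDE}.

\begin{lemma}\label{lem:matching}
Fix $\ell\ge2$ and $s\ge1$. Every $\ell$-graph $\Lk$ on $n\ge s$ vertices has
one of the following properties.
\begin{enumerate}[label=(\roman*)]
\item Some $s-1$ vertices meet all but $O(n^{\ell-2})$ edges.
\item There is an $s$-set $B$ such that $\Lk-Z$ has $s$ disjoint edges whenever
$|Z|\le f$ and $Z\cap B=\varnothing$.
\end{enumerate}
In particular, (i) holds if $\Lk$ does not have $s$ disjoint edges.
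\end{lemma}
\begin{proof}
Put $K=f+\ell s$. List the vertices as $v_1,v_2,\dots$ by decreasing degree,
and let $B=\{v_1,\dots,v_s\}$. Two vertices lie together in at most
$n^{\ell-2}$ edges. So if $v_s$ has degree above $Kn^{\ell-2}$, we can choose an
edge through each of $v_1,\dots,v_s$ in turn, avoiding $Z$, the rest of $B$ and
the earlier edges. This gives (ii).
Otherwise $\Lk-\{v_1,\dots,v_{s-1}\}$ has maximum degree at most $Kn^{\ell-2}$.
If it has at most $K^2n^{\ell-2}$ edges, then (i) holds. If it has more, then no
$K$ vertices meet all its edges, and a greedy choice gives (ii).
\end{proof}

As is usual for expansions~\cite{Pikhurko,Gerbner}, we pass to pairs of large
codegree. For an $n$-vertex $k$-graph $H$, let $\Gamma$ be the graph of pairs
lying in more than $fn^{k-3}$ edges of $H$. Adjacency will always refer to
$\Gamma$. We use two immediate facts.
\begin{enumerate}[label=(F\arabic*)]
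\item At most $fn^{k-2}$ edges of $H$ contain a given vertex together with one
of its non-neighbors.
\item An edge of $\Gamma$ extends to an edge of $H$ avoiding any $f$ other
prescribed vertices, because three vertices lie together in at most $n^{k-3}$
edges. Hence a partly expanded copy of $G$ extends greedily to a copy of $F$,
provided that its unexpanded edges belong to $\Gamma$.
\end{enumerate}

\begin{theorem}[Ma and Qiu {\cite[Theorem 1.4]{MQ}}]\label{thm:MQ}
Fix a graph $G$ with $\chi(G)=k+1$. An $n$-vertex $G$-free graph with at least
$t(n)-o(n^k)$ cliques of order $k$ can be turned into $T_k(n)$ by changing
$o(n^2)$ edges.
\end{theorem}

\begin{lemma}\label{lem:stability}
Let $H$ be $F$-free with $e(H)\ge t(n)-o(n^k)$. There is a balanced partition
$V_1,\dots,V_k$ of $V(H)$ such that $\Gamma$ differs from $T_k(n)$ in $o(n^2)$
edges and $H$ differs from $\T(n)$ in $o(n^k)$ edges, both taken on these parts.
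\end{lemma}
\begin{proof}
By (F2), $\Gamma$ is $G$-free. By (F1), all but $O(n^{k-1})$ edges of $H$ are
cliques of $\Gamma$. Theorem~\ref{thm:MQ} gives the partition. Only $o(n^k)$
cliques of order $k$ in $\Gamma$ have two vertices in one part. So $H$ has
$o(n^k)$ edges outside $\T(n)$, and therefore misses only $o(n^k)$ edges of
$\T(n)$.
\end{proof}

\section{The extremal hypergraph}\label{sec:exact}

Assume \eqref{eq:cond} and put $N=n/k$. We have
$t(m)-t(m-1)=(1+o(1))N^{k-1}$ for $m=n-o(n)$, and
$\binom{n-1}{k-1}=(\alpha+1+o(1))N^{k-1}$. Hence
\begin{equation}\label{eq:J}
e(\J_a(n))=t(n)+(a\alpha+o(1))N^{k-1}.
\end{equation}

\subsection{The candidate}

\begin{lemma}\label{lem:candidate}
The $k$-graph $F$ is not $k$-partite, and $\J_a(n)$ is $F$-free. Adding any
edge $e$ to $\J_a(n)$ creates $\Theta(n^{f-a-k})$ copies of $F$.
\end{lemma}
\begin{proof}
Since $m_j\ge a+1$ for all $j$, the $a$ matching edges and one star edge extend
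to $a+1$ disjoint copies of $K_{k+1}$ in $G$. Their expansions are disjoint,
and none is $k$-partite. In a copy of $F$ in $\J_a(n)+e$, each of them must
therefore contain a vertex of $S$ or have $e$ as an edge. As $|S|=a$, the copy
uses the edge $e$ and covers $S$. This proves the first two assertions and the
upper bound.

For the lower bound, note that $e$ avoids $S$ and has two vertices in one part.
Map one matching edge to these two vertices and its expansion onto $e$.
Map the center of the star and one end of each other matching edge onto $S$.
Put the rest of $M_a\sqcup K_{1,b}\sqcup I_h$ in the same part as those two
vertices, and put the classes of $K_{m_1,\dots,m_{k-1}}$ in the other $k-1$
parts. Every other edge of $G$ now meets $S$ or joins two different parts.
Expand it arbitrarily in the first case, and into the remaining $k-2$ parts in
the second. Each of the $f-a-k$ vertices not mapped to $S\cup e$ has
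$\Omega(n)$ choices.
\end{proof}

\subsection{Sorting the vertices}

Let $H$ be an $n$-vertex $F$-free $k$-graph with $e(H)\ge e(\J_a(n))$, and take
$V_1,\dots,V_k$ from Lemma~\ref{lem:stability}. Fix $\eps>0$, sufficiently
small in terms of $F$, and then let $n\to\infty$. Constants in $O(\cdot)$
depend on $F$ alone, and all $o(\cdot)$ terms are uniform in the vertices.

Let $p_i(A)$ be the proportion of $V_i$ that is adjacent to every vertex of a
set $A$. Write $p_i(v)=p_i(\{v\})$, and define
\[
\rho(v)=\sum_{i=1}^k\prod_{j\ne i}p_j(v),\qquad
U_i=\{v\in V(H):p_i(v)<\eps^2,\ p_j(v)\ge1-\eps\text{ for all }j\ne i\}.
\]
The classes $U_i$ are disjoint, and $U_i$ differs from $V_i$ in $o(n)$
vertices. Put $U=\bigcup_iU_i$ and split the other vertices into
\[
X=\{v\notin U:\rho(v)\ge1-\eps/2\},\qquad R=\{v\notin U:\rho(v)<1-\eps/2\}.
\]
If $v\notin U$ and $p_i(v)<\eps^2$, then $p_j(v)<1-\eps$ for some $j\ne i$, so
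$\rho(v)<1-\eps+k\eps^2$ and $v\in R$. Thus
\begin{equation}\label{eq:Xdeg}
p_i(v)\ge\eps^2\qquad\text{for all $v\in X$ and all $i$.}
\end{equation}

Let $\C_i$ be the family of edges of $H$ with at least two vertices in $U_i$,
and put $\C=\bigcup_i\C_i$. Consider the edges outside $\C$ through a vertex
$v\notin U$. By (F1), all but $o(n^{k-1})$ of them consist of $v$ and $k-1$
neighbors of $v$ in distinct sets $U_j\cap V_j$. Hence
\begin{equation}\label{eq:deg}
\text{each $v\notin U$ lies in at most $(\rho(v)+o(1))N^{k-1}$ edges outside $\C$.}
\end{equation}
The number of edges outside $\C$ that are contained in $U$ is at most
\[
t(|U|)=t(n-|X|)-(1+o(1))|R|N^{k-1}.
\]
Adding \eqref{eq:deg} over $v\in R$ gives our basic inequality:
\begin{equation}\label{eq:basic}
e(H-X)\le t(n-|X|)+|\C-X|-\frac\eps3|R|N^{k-1}.
\end{equation}

\subsection{Three local estimates}

\begin{lemma}\label{lem:embed}
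The following hold for each $i$.
\begin{enumerate}[label=(\roman*)]
\item If $b$ edges of $\C_i$ contain a vertex $x\in U_i$ and are disjoint
outside $x$, then $\C_i$ does not have $a$ disjoint edges avoiding them.
\item Let $1\le|A|\le a+1$. Suppose that $p_i(v)\ge\eps^2$ for all $v\in A$,
and that $p_j(A)\ge2f\eps$ for all $j\ne i$. Then $|A|\le a$, and $\C_i-A$ does
not have $a+1-|A|$ disjoint edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that one assertion fails, and put $A=\varnothing$ if it is (i).
Regard each of the given edges of $\C_i$ as the expansion of a pair in $U_i$,
taking $x$ in the pair when possible. In (i) these pairs form a copy $L$ of
$M_a\sqcup K_{1,b}$. In (ii), complete them to such a copy $L$ by joining one
vertex of $A$ to $b$ unused neighbors in $U_i$, and each other vertex of $A$ to
one unused neighbor in $U_i$. This is possible because each vertex of $A$ has at
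least $\eps^2N-o(n)$ neighbors in $U_i$.

All vertices of $L$ lie in $A\cup U_i$, so $p_j(V(L))\ge2f\eps-f\eps$ for
$j\ne i$. Pick $f$ random vertices of $V_i$, and $f$ random common neighbors of
$V(L)$ in each other $V_j$. Only $o(n^2)$ pairs between the parts are
non-adjacent. So with probability $1-o(1)$ the chosen vertices are distinct and
unused, and those from different parts are adjacent. They supply $I_h$ and
$K_{m_1,\dots,m_{k-1}}$. Now (F2) gives a copy of $F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:X}
We have $|X|\le ka$ and $\sum_{v\in X}\rho(v)\le ka+O(\eps)$.
\end{lemma}
\begin{proof}
Take $X'\subseteq X$ with $|X'|\le ka+1$, and fix $i$. Pick one random vertex
from each $V_j$ with $j\ne i$, and let $\xi$ count their common neighbors in
$X'$. By \eqref{eq:Xdeg} and Lemma~\ref{lem:embed}(ii), each $(a+1)$-set
$A\subseteq X'$ has $\prod_{j\ne i}p_j(A)<2f\eps$. So $\Pr(\xi>a)=O(\eps)$, and
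\[
\sum_{v\in X'}\prod_{j\ne i}p_j(v)=\mathbb E\xi\le a+O(\eps).
\]
Summing over $i$ gives $\sum_{v\in X'}\rho(v)\le ka+O(\eps)$. Since
$\rho\ge1-\eps/2$ on $X$, this rules out $|X'|=ka+1$. Thus we may take $X'=X$.
\end{proof}

Give each edge of $\C$ weight $1/N^{k-1}$, shared equally among the indices $i$
for which it belongs to $\C_i$. Let $\omega_i$ be the total weight received by
$i$, and let $\omega_i(v)$ be the part that comes from edges through $v$.
Add the edges meeting $X$ to \eqref{eq:basic}, using \eqref{eq:deg} and
$|X|\le ka$. Comparison with \eqref{eq:J} gives
\begin{equation}\label{eq:main}
a\alpha\le\sum_{i=1}^k\omega_i+\sum_{v\in X}(\rho(v)-1)+o(1).
\end{equation}
Call an index $j$ \emph{weak} at $v$ if $p_j(v)<2f\eps$. In particular, $j$ is
weak at every vertex of $U_j$.

\begin{lemma}\label{lem:weight}
For every vertex $v$ and index $i$,
\[
\omega_i(v)\le O(\eps)+
\begin{cases}
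(\alpha-k+1)/k&\text{always},\\
\beta/k&\text{if some index is weak at $v$},\\
0&\text{if $i$ is weak at $v$}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Discard the edges $e\ni v$ for which $Y=e\setminus\{v\}$ has a vertex outside
$U$, or a vertex in a class whose index is weak at $v$. By (F1), there are
$O(\eps n^{k-1})$ of them. For the remaining edges, $v$ lies in no class that
meets $Y$. So $e$ shares its weight among the classes that $Y$ meets at least
twice. This proves the third bound.

The union of any $\ell$ classes has
\[
\left(\frac{\ell^{k-1}}{(k-1)!}-\binom\ell{k-1}+o(1)\right)N^{k-1}
\]
subsets $Y$ of size $k-1$ that meet some class at least twice. All classes have
size $N+o(n)$. By symmetry, if every such $Y$ occurred, each of the $\ell$
classes would receive a share $1/\ell+o(1)$ of their weight.
Taking $\ell=k$ and $\ell=k-1$ gives the first two bounds.
\end{proof}

\subsection{Uniqueness}

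\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We show that $H\cong\J_a(n)$ for large $n$.

\medskip\noindent\textbf{Case 1.} \emph{Every vertex has a weak index.}
Then $\rho(v)\le1+O(\eps)$ for all $v$. By \eqref{eq:main} and $|X|\le ka$,
some $i$ satisfies
\begin{equation}\label{eq:large}
|\C_i|/N^{k-1}\ge\omega_i\ge a\alpha/k-O(\eps).
\end{equation}
Each edge of $\C_i$ has at least two vertices in $U_i$. So for some $x\in U_i$,
the $(k-1)$-graph $\Lk=\{e\setminus\{x\}:x\in e\in\C_i\}$ has at least
$(2a\alpha/k-O(\eps))N^{k-2}$ edges. Any $b-1$ vertices meet at most
\[
(b-1)\binom n{k-2}=\bigl(2(b-1)D/k+o(1)\bigr)N^{k-2}
\]
of these. Since $a\alpha>(b-1)D$, alternative (i) of Lemma~\ref{lem:matching}
fails for $\Lk$ with $s=b$. Let $B$ be the $b$-set from alternative (ii).

Suppose that $\C_i-(B\cup\{x\})$ has $a$ disjoint edges. Their union has
$ka\le f$ vertices, so $\Lk$ has $b$ disjoint edges avoiding it. This
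contradicts Lemma~\ref{lem:embed}(i). Hence, by Lemma~\ref{lem:matching}, all
but $O(n^{k-2})$ edges of $\C_i$ meet $\{x\}$, or $B$, or a fixed set of $a-1$
further vertices. As $i$ is weak at $x$, Lemma~\ref{lem:weight} gives
$\omega_i\le(a+b-1)\beta/k+O(\eps)$. This contradicts \eqref{eq:large} and
\eqref{eq:cond}.

\medskip\noindent\textbf{Case 2.} \emph{Some vertex $z$ has no weak index.}
By Lemma~\ref{lem:embed}(ii) with $A=\{z\}$, no family $\C_i-\{z\}$ has $a$
disjoint edges. By Lemma~\ref{lem:matching}, for each $i$ there are $a$
vertices meeting all but $O(n^{k-2})$ edges of $\C_i$. Lemma~\ref{lem:weight}
gives $\sum_i\omega_i\le a(\alpha-k+1)+O(\eps)$. From \eqref{eq:main}, the
bound $\rho\le k$ and Lemma~\ref{lem:X}, we obtain
\[
(k-1)a-O(\eps)\le\sum_{v\in X}(\rho(v)-1)
\le\min\{(k-1)|X|,\ ka-|X|+O(\eps)\}.
\]
Thus $|X|=a$, and $\rho(v)\ge k-O(\eps)$ for every $v\in X$. It follows that
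$p_j(X)\ge1-O(\eps)$ for all $j$. Lemma~\ref{lem:embed}(ii) with $A=X$ now
shows that $\C-X$ is empty. So \eqref{eq:basic} yields
\[
e(H)\le\binom nk-\binom{n-a}k+t(n-a)-\frac\eps3|R|N^{k-1}
=e(\J_a(n))-\frac\eps3|R|N^{k-1}.
\]
Since $e(H)\ge e(\J_a(n))$, the set $R$ is empty, every $k$-set meeting $X$ is
an edge, and $H-X$ is a $k$-partite $k$-graph with $t(n-a)$ edges.
Therefore $H-X\cong\T(n-a)$ and $H\cong\J_a(n)$.

\medskip
Together with Lemma~\ref{lem:candidate}, this gives uniqueness, the values of
$\ex(n,F)$ and $c(n,F)$, and the fact that $F$ is not $k$-partite.
Stability follows from Lemma~\ref{lem:stability}, because $\J_a(n)$ differs
from $\T(n)$ in $O(n^{k-1})$ edges. Finally, $F$ is connected and linear as the
expansion of a connected graph.
\end{proof}

\section{Supersaturation in hypergraphs}\label{sec:hyper}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Since $D/\alpha>(k-1)/2\ge1$, condition \eqref{eq:cond} gives $a\ge b\ge k+1$.
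We first find $a+b$ edge-disjoint copies of $K_{k+1}$ in $G$.

Label $a+1$ vertices in each class of $K_{m_1,\dots,m_{k-1}}$ by the residues
modulo $a+1$. For a residue $u$, let the clique $P_u$ take the vertex labelled
$u$ from each class, and let $P'_u$ take the vertex labelled $u+j$ from the
$j$th class. The cliques $P_u$ are pairwise disjoint, and so are the cliques
$P'_u$. Also $|P_u\cap P'_{u'}|\le1$, since $k-1\le a+1$.
Join the $a$ matching edges to distinct cliques $P_u$ and the $b$ star edges to
distinct cliques $P'_u$. Any two of the resulting copies of $K_{k+1}$ share at
most one vertex.

By Theorem~\ref{thm:exact} and \eqref{eq:J}, Lemma~\ref{lem:random} applies
with $d=k$ and $\lambda=a+b$. Dividing by $qc(n,F)=\Theta(qn^{f-a-k})$ gives
\[
\frac{h_F(n,q)}{qc(n,F)}
=O\left(\frac{n^{k-b}}q+\frac{q^{a+b-1}}{n^{k(a+b-1)-a}}\right).
\]
Here $k(a+b-1)-a=(k-1)(a+b-1)+b-1$, so this is the required bound.
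The first term is at most $1/n$, and the second equals
$(q/n^{k-1+\gamma})^{a+b-1}$. This proves the last assertion.
\end{proof}

\section{Further remarks}\label{sec:further}

As observed in~\cite[Section 7]{ZLTH}, the extremal result passes to every
subgraph $G'\subseteq G$ that contains $a+1$ disjoint copies of $K_{k+1}$.
Indeed, $\J_a(n)$ contains no expansion of $G'$, and a $k$-graph with no
expansion of $G'$ is $F$-free. So this extension also holds under
\eqref{eq:cond}.

The exponents in Corollary~\ref{cor:graph}(ii) tend to $2$, and the ratio cannot
tend to zero when $q=\Omega(n^2)$. In that range, the supersaturation theorem
of Erd\H os and Simonovits~\cite{ES} gives $h_F(n,q)=\Omega(n^f)$, while
$qc(n,F)=O(n^f)$ for every graph $F$.

\end{document}
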